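\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
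\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cremarks}[theorem]{Concluding remarks}

\begin{document}

\title[Characteristic classes on Satake compactifications]
{Characteristic classes on Satake compactifications and the equal rank question}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F75, 57R20, 53C35}

\begin{abstract}
Goresky and Pardon lifted the Chern classes of automorphic bundles to the
Baily--Borel compactification and asked whether this can be done for
non-Hermitian locally symmetric spaces of equal rank. We determine, for any
Satake compactification, which classes of invariant forms descend to it from
the maximal one. On a real equal rank compactification the Pontryagin classes
always descend. So do all characteristic classes, multiplicatively and with
Hirzebruch proportionality, unless an odd orthogonal group is involved. In
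general the answer is negative: we exhibit spaces of equal rank with a Chern
class that extends to none of their minimal Satake compactifications.
\end{abstract}

\maketitle

\section{Introduction}
Let $X=\G\bs D$ be an arithmetic quotient of a symmetric space $D=G/K$ of
noncompact type and let $X^*$ be one of its Satake compactifications. A
representation of $K$ defines a \emph{homogeneous} vector bundle on $X$, whose
characteristic classes are represented by invariant forms. The bundle seldom
extends to $X^*$. We are concerned here with the question whether its
characteristic classes do.

The model is the case where $D$ is Hermitian and $X^*$ is the Baily--Borel
compactification. Mumford \cite{mumford} showed that the integrals over $X$ of
invariant Chern forms are Chern numbers of bundles on a toroidal
compactification. Goresky and Pardon \cite{gp} then lifted the Chern classes
to $H^*(X^*;\CC)$. Their lifts satisfy Hirzebruch proportionality and, for
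many classical domains, generate an algebra that maps onto the cohomology of
the compact dual $\check D$. The first of the open questions in
\cite[\S1.6]{gp} is whether these results extend to the \emph{equal rank}
case, in which $G$ and $K$ have the same rank. This is the case in which
$H^*(\check D)$ consists of characteristic classes. The usual substitutes for
the Baily--Borel compactification are then the \emph{real equal rank} Satake
compactifications, those whose real boundary components all have equal rank
\cite{zucker:II,saper}.

We answer this question by means of three results. The first (Theorem
\ref{thm:descent}) holds for every semisimple group and every Satake
compactification. An invariant form $\omega$ on $D$ defines a class
$\hat\omega$ on the maximal Satake compactification $\widehat X$, which
dominates $X^*$. The symmetric space of the Levi quotient of a rational
parabolic subgroup has a factor that survives in $X^*$ and a factor that is
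collapsed. We prove that $\hat\omega$ comes from $X^*$ if and only if $\omega$
restricts on each of these spaces to a form on the surviving factor. The forms
with this property make up an algebra, which we embed in $H^*(X^*;\RR)$.

The second result (Theorem \ref{thm:equalrank} and Corollary
\ref{cor:simple}) evaluates this criterion for real equal rank
compactifications. The Pontryagin classes of $X$ always satisfy it. Apart from
one family, so does every characteristic class, and then $H^*(\check D;\RR)$
is a subalgebra of $H^*(X^*;\RR)$. This applies for instance to the
quaternionic unitary groups $\operatorname{Sp}(p,q)$. Among absolutely simple
groups the exceptions are precisely the odd orthogonal groups of $\QQ$-rank at
least two, compactified by means of the short simple root.

The third result (Theorem \ref{thm:nolift}) shows that in general no other
choice of lift or of minimal compactification can help. For a rational
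quadratic form of signature $(2a,n)$ with $a\ge2$, $n\ge5$ and Witt index at
least two, some Chern class of a homogeneous bundle is not the restriction of
\emph{any} class on \emph{any} minimal Satake compactification. For $a=2$ the
space $X$ is quaternionic K\"ahler and one can take the class of its
fundamental $4$-form. By contrast, the K\"ahler class of a Hermitian $X$
extends to an ample class on the Baily--Borel compactification.

As to earlier work, the closest result outside the Hermitian case that we know
of is due to Zucker \cite{zucker:rbs}. He used $L^p$-cohomology to attach to
invariant forms classes on the reductive Borel--Serre compactification, and
showed that Chern forms give the Chern classes of the extended bundles of
Goresky and Tai \cite{gt}. Nair \cite{nair} studied these classes further for
Hermitian $D$. That compactification dominates $\widehat X$, so the problem of
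descent does not arise there. The idea of representing classes on a singular
space by forms that are basic for its retractions goes back to Verona
\cite{verona}. It was applied to Chern forms by Goresky and Pardon, and by
Looijenga \cite{looijenga}, who did so by patching connections that are flat
along the retractions. We use a variant that imposes a condition only on the
faces of the Borel--Serre compactification. Invariant forms extend smoothly to
these faces, so no connections need to be patched. Restriction to Levi
subgroups also governs Franke's description \cite{franke} of the invariant
forms that are exact on $X$, but we shall not need automorphic forms.

Cohomology is sheaf cohomology with real coefficients. We pair it with
singular homology through the natural map to singular cohomology.

\section{Differential forms on a Satake compactification}

\subsection*{Review of the compactifications}
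Let $\Gcal$ be a connected semisimple algebraic group over $\QQ$, let $G$ be
the identity component of $\Gcal(\RR)$ and let $K$ be a maximal compact
subgroup of $G$. We write $\fg=\fk\oplus\fp$ for the Cartan decomposition,
$x_0$ for the base point of $D=G/K$ and $d$ for the dimension of $D$. We fix a
neat arithmetic subgroup $\G\subset G$, so that $X=\G\bs D$ is an orientable
manifold of finite volume. Parabolic subgroups are defined over $\QQ$ unless
we call them real, and $\Gcal$ itself counts as one.

The following facts are from \cite{bs}. A parabolic subgroup $P$ has a
rational Langlands decomposition $P(\RR)=N_PM_PA_P$, where $M_PA_P$ is stable
under the Cartan involution and $A_P$ comes from the $\QQ$-split centre of the
Levi quotient $L_P$. The orbit $M_Px_0$ is the product of a Euclidean space
$T_P$ and the symmetric space $D_P$ of the derived group of $L_P$. Thus
\begin{equation}\label{eq:horo}
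D\cong N_P\times T_P\times D_P\times A_P .
\end{equation}
Translation in the last factor is the \emph{geodesic action} of $A_P$. It
commutes with $P(\RR)$, and its orbit space $e(P)$ is the \emph{face} attached
to $P$. Let $\Delta_P$ be the set of simple roots of $A_P$ in $\fn_P$ and put
$t_\alpha=a^{-\alpha}$ for $\alpha\in\Delta_P$. Allowing these coordinates to
vanish gives the \emph{corner}
\[
D(P)=e(P)\times[0,\infty)^{\Delta_P}=\bigsqcup_{Q\supseteq P}e(Q),
\]
on which $P(\RR)$ and $A_P$ still act. The corners form an open cover of a
manifold with corners $\overline D$, and the closure of $e(P)$ in it is
\begin{equation}\label{eq:closure}
\bigsqcup_{R\subseteq P}e(R)\cong N_P\times T_P\times\overline D_P .
\end{equation}
The group $\G$ acts freely and properly on $\overline D$ with compact quotient
$\overline X$, and $X\subset\overline X$ is a homotopy equivalence. We put
$\G_P=\G\cap P(\QQ)$.

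A Satake compactification of $D$ is specified by a subset $\mu$ of the set
$\Delta$ of simple real roots that meets every component of $\Delta$. If a
real parabolic subgroup $P$ has type $\theta\subseteq\Delta$, the irreducible
factors of $D_P$ correspond to the connected components of $\theta$. We write
\[
D_P=D_P^h\times D_P^\ell ,
\]
where $D_P^h$ collects the components that meet $\mu$. The spaces $D_P^h$ are
the real boundary components, and we call $D^\ell_P$ the \emph{link factor}.
Among the real parabolic subgroups that contain $P$ and have the same
$h$-factor there is a largest one, $P^\dagger$.

To compactify $X$ one needs $\mu$ to be \emph{geometrically rational}
\cite{casselman}, and we always assume this when we speak of a Satake
compactification $X^*$ of $X$. We use only the following consequences, for
which we refer to \cite{zucker:satake} and \cite{casselman,saper}.
\begin{enumerate}
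\item[(S1)] For a parabolic subgroup $P$, the group $P^\dagger$ is defined
over $\QQ$, and the derived group of $L_P$ is an almost direct product of
$\QQ$-groups $\Gcal_P^h$ and $\Gcal_P^\ell$ with symmetric spaces $D^h_P$ and
$D^\ell_P$.
\item[(S2)] The space $X^*$ is compact Hausdorff. It is stratified by the
manifolds $\G_P\bs D^h_P$, where $P$ runs over the finitely many
$\G$-conjugacy classes with $P=P^\dagger$. The projections
$p_P:e(P)\to D_P^h=D^h_{P^\dagger}$ induce a continuous surjection
$\pi:\overline X\to X^*$.
\end{enumerate}
The choice $\mu=\Delta$ is always geometrically rational. It gives the
\emph{maximal} Satake compactification $\widehat X$, for which all link
factors are points, and $\pi$ factors through a map $\nu:\widehat X\to X^*$.
If $D$ is irreducible and $\mu$ is a single root, $X^*$ is called
\emph{minimal}.

Let $P^\ell\subseteq P$ be the normal subgroup generated by the radical of $P$
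and the preimage of $\Gcal^\ell_P$. The fibres of $p_P$ are the orbits of the
identity component of $P^\ell(\RR)$.

\subsection*{Basic forms}
A form on the source of a submersion is \emph{horizontal} if its contraction
with every vector tangent to a fibre is zero.

\begin{definition}
A smooth form $\eta$ on an open subset of $\overline X$ is \emph{$\mu$-basic}
if for every $P$ the pull-backs of $\eta$ and $d\eta$ to the face $e(P)$ are
horizontal for $p_P$.
\end{definition}

These forms constitute a sheaf $\Acal^\bullet_\mu$ of differential graded
algebras on $\overline X$.

\begin{proposition}\label{prop:poincare}
The complex $\pi_*\Acal^\bullet_\mu$ is a resolution of the constant sheaf
$\RR$ on $X^*$.
\end{proposition}

\begin{proof}
Let $P=P^\dagger$ and let $y$ be a point of the stratum $Y=\G_P\bs D_P^h$. As
$\pi$ is a closed map, the stalk at $y$ consists of the germs of $\mu$-basic
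forms along $\pi^{-1}(y)$. Put
\[
Z=\bigcup_{R^\dagger=P}e(R)\cong N_P\times T_P\times D^h_P\times
\overline{D}{}^\ell_P,\qquad W=\bigcup_{R^\dagger=P}D(R).
\]
The projection $p:\G_P\bs Z\to Y$ is a fibre bundle with compact connected
fibres, and $p^{-1}(y)$ maps bijectively onto $\pi^{-1}(y)$. The local
diffeomorphism $\G_P\bs W\to\overline X$ is therefore injective near
$p^{-1}(y)$, so that we may work in $\G_P\bs W$. Since $p^{-1}(y)$ is
connected, a closed germ of degree zero is constant.

For $0<s\le1$ let $h_s$ be the geodesic action of the element $a\in A_P$ with
$a^{-\alpha}=s$ for all $\alpha\in\Delta_P$. On a corner $D(R)\subseteq W$ it
multiplies by $s$ those coordinates $t_\alpha$, $\alpha\in\Delta_R$, for which
$\alpha$ is nontrivial on $A_P$, and it fixes the other coordinates. So we
obtain a smooth map $h:[0,1]\times W\to W$ that commutes with $\G_P$. It
satisfies $h_sh_{s'}=h_{ss'}$, fixes $Z$ pointwise and has $h_0(W)=Z$. We
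claim that for every face $e(Q)\subseteq W$:
\begin{enumerate}
\item[(a)] if $s>0$, then $h_s$ preserves $e(Q)$ and permutes the fibres of
$p_Q$;
\item[(b)] the map $ph_0$ is constant on the fibres of $p_Q$.
\end{enumerate}
Choose $R\subseteq Q$ with $R^\dagger=P$, and let $Q'$ be the identity
component of $(R\cap Q^\ell)(\RR)$. Since $R\cap Q^\ell$ is parabolic in
$Q^\ell$, the fibres of $p_Q$ are the orbits of $Q'$. On $D(R)$ the maps $h_s$
commute with $R(\RR)$, and (a) follows. A component of the type of $R$ that
meets $\mu$ lies in a component of the type of $Q$ that meets $\mu$. Hence
$Q'$ acts trivially on $D^h_R=D_P^h$, and (b) follows.

Now let $\eta$ be a closed $\mu$-basic form of positive degree on an open
neighbourhood $U$ of $p^{-1}(y)$. Choose an open ball $B\subseteq Y$ around
$y$ with $p^{-1}B\subseteq U$. The set
\[
U'=\{x:\ ph_0(x)\in B\text{ and }h_s(x)\in U\text{ for all }s\in[0,1]\}
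\]
is open, is stable under all $h_s$, and contains $h_0(U')=p^{-1}B$. On $U'$ we
have
\[
\eta-h_0^*\eta=d\xi,\qquad \xi=\int_0^1\iota_{\partial/\partial s}h^*\eta\,ds .
\]
The fibres of $p_P$ are connected, so the pull-back of $\eta$ to $p^{-1}B$
equals $p^*\eta_B$ for a closed form $\eta_B$ on $B$. This holds first on the
open face and then everywhere by continuity. Write $\eta_B=d\zeta$. Then
\[
\eta=d\big(\xi+(ph_0)^*\zeta\big).
\]
On each face $\xi$ is horizontal by (a), and $(ph_0)^*\zeta$ is horizontal by
(b). So we have found a $\mu$-basic primitive of $\eta$.
\end{proof}

It follows that a closed $\mu$-basic form $\eta$ on $\overline X$ has a class
$[\eta]_\mu\in H^*(X^*)$. This assignment is multiplicative, because the
resolution is one of algebras, and it annihilates the differentials of
$\mu$-basic forms. Moreover $\pi^*[\eta]_\mu$ is the de Rham class of $\eta$.

The construction is also \emph{natural}. Suppose that a smooth map
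$\overline X{}'\to\overline X$ takes faces into faces and covers a map
$X'^*\to X^*$. Then pull-back of forms is a morphism of resolutions, and so it
is compatible with pull-back of classes.

The boundary strata of $X^*$ have dimension at most $d-2$. Therefore
$H^d_c(X)\to H^d(X^*)$ is an isomorphism, and integration defines a linear
form $\langle\,\cdot\,,[X^*]\rangle$ on $H^d(X^*)$.

\begin{lemma}\label{lem:top}
Every smooth $d$-form $\eta$ on $\overline X$ is $\mu$-basic and satisfies
$\langle[\eta]_\mu,[X^*]\rangle=\int_X\eta$.
\end{lemma}

\begin{proof}
The first assertion holds for reasons of dimension. By the relative de Rham
theorem, $\eta=\eta_c+d\xi$, where $\eta_c$ has compact support in $X$ and
$\xi$ pulls back to zero on all boundary faces. Then $\xi$ is $\mu$-basic, so
$[\eta]_\mu$ is the image of the class of $\eta_c$ in $H_c^d(X)$. By Stokes'
theorem $\eta$ and $\eta_c$ have the same integral.
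\end{proof}

\section{A descent criterion for invariant forms}

\subsection*{Extension to the corners}
Let $I(D)=(\wedge^\bullet\fp^*)^K$ be the algebra of $G$-invariant forms on
$D$. As on any symmetric space, invariant forms are closed. This algebra is
isomorphic to $H^*(\check D)$ and hence satisfies Poincar\'e duality. We also
regard its elements as alternating forms on $\fg$ that vanish whenever an
argument lies in $\fk$.

Borel \cite{borel:stable} estimated invariant forms in the coordinates
\eqref{eq:horo}, where they could a priori have logarithmic poles along the
faces. The next lemma says that the residues are zero.

\begin{lemma}\label{lem:residue}
Let $H\in\fp$ have centralizer $\fz$ in $\fg$. For every $\omega\in I(D)$ the
contraction $\iota_H\omega$ vanishes on $\fz$.
\end{lemma}

\begin{proof}
Let $Y\mapsto v_Y$ be the homomorphism from $\fg$ to the Lie algebra of
Killing fields on $D$. As $\omega$ is closed and invariant, each
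$\iota_{v_Y}\omega$ is closed, and Cartan's formula gives
\[
\iota_{[v_Y,v_{Y'}]}\omega=d\,\iota_{v_Y}\iota_{v_{Y'}}\omega .
\]
Let $(Y_i)$ and $(Y^i)$ be bases of $\fg$ that are dual for the Killing form.
Then $H=\sum_i[Y_i,[Y^i,H]]$, so that $\iota_{v_H}\omega=d\lambda$ with
$\lambda=\sum_i\iota_{v_{Y_i}}\iota_{v_{[Y^i,H]}}\omega$. The form $\lambda$
is invariant under the connected centralizer of $H$. Since $\fz$ is stable
under the Cartan involution, the orbit of $x_0$ under this centralizer is a
symmetric space. The restriction of $\lambda$ to it is invariant and hence
closed. So $\iota_{v_H}\omega$ restricts to zero on this orbit. Evaluation at
$x_0$ gives the lemma.
\end{proof}

For $\omega\in I(D)$ we denote by
\[
\omega_P\in I(D_P)=I(D_P^h)\otimes I(D^\ell_P)
\]
its restriction to the totally geodesic subspace $D_P\subseteq M_Px_0$.

\begin{proposition}\label{prop:extend}
Every $\omega\in I(D)$ extends to a smooth form on $\overline D$. On the face
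$e(P)$ this extension induces the pull-back of $\omega_P$ along $e(P)\to D_P$.
\end{proposition}

\begin{proof}
Let $(H_\alpha)$ be the basis of $\fa_P$ dual to $\Delta_P$. Decompose
$\fn_P=\bigoplus_\beta\fn_\beta$ under $A_P$. The numbers $\beta(H_\alpha)$
are nonnegative integers, and we put
$t^\beta=\prod_\alpha t_\alpha^{\beta(H_\alpha)}$. The pull-back of $\omega$
along $(n,m,a)\mapsto nmax_0$ is obtained by evaluating $\omega$ on the
Maurer--Cartan form
\[
\sum_\beta t^\beta\Ad(m)^{-1}(n^{-1}dn)_\beta+m^{-1}dm
-\sum_\alpha H_\alpha\frac{dt_\alpha}{t_\alpha}.
\]
Expand this multilinearly. The centralizer of $H_\alpha$ contains $\fm_P$,
$\fa_P$ and every $\fn_\beta$ with $\beta(H_\alpha)=0$. So by Lemma
\ref{lem:residue}, a nonzero term that involves $dt_\alpha/t_\alpha$ also
involves a factor $t^\beta$ with $\beta(H_\alpha)>0$. All terms are therefore
polynomial in the $t_\alpha$ and $dt_\alpha$, which proves that $\omega$ is
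smooth on $D(P)$.

On pulling back to $t=0$, only the term with all arguments $m^{-1}dm$ remains.
It is the restriction of $\omega$ to $T_P\times D_P$. The tangent vectors of
$T_P$ come from elements of $\fp$ that centralize $\fm_P$. By Lemma
\ref{lem:residue} again, this restriction is the pull-back of $\omega_P$.
\end{proof}

\subsection*{The criterion}
By Proposition \ref{prop:extend}, every invariant form is $\Delta$-basic and
so defines a class $\hat\omega=[\omega]_\Delta\in H^*(\widehat X)$. It is
$\mu$-basic precisely when it lies in the subalgebra
\[
I_\mu=\{\omega\in I(D):\ \omega_P\in I(D^h_P)\otimes1
\text{ for all parabolic subgroups }P\}.
\]
This subalgebra depends on $\Gcal$ and $\mu$, but not on $\G$.

\begin{theorem}\label{thm:descent}
Let $X^*$ be any Satake compactification of $X$.
\begin{enumerate}
\item[(i)] The map $\omega\mapsto[\omega]_\mu$ is an injective algebra
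homomorphism $I_\mu\to H^*(X^*)$. The class $[\omega]_\mu$ restricts to the de
Rham class of $\omega$ on $X$, and $\nu^*[\omega]_\mu=\hat\omega$.
\item[(ii)] If $\omega\in I(D)$ and $\hat\omega$ lies in the image of
$\nu^*:H^*(X^*)\to H^*(\widehat X)$, then $\omega\in I_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) only injectivity remains to be shown, and it suffices to do this for
$\omega\mapsto\hat\omega$. If $\omega\ne0$ is homogeneous, there is an
$\omega'\in I(D)$ for which $\omega\wedge\omega'$ is the volume form. Then
$\hat\omega\hat\omega'\ne0$ by Lemma \ref{lem:top}.

For (ii), fix $P$ and choose a Levi subgroup of $P$ defined over $\QQ$. After
changing the base point we may assume that it is stable under the Cartan
involution. Regard $\Gcal_P^h$ and $\Gcal_P^\ell$ as subgroups of it, and
choose arithmetic subgroups of these that lie in $\G$ and in the identity
components of the real points. Let $X^h$ and $X^\ell$ be the resulting
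quotients of $D^h_P$ and $D^\ell_P$. The inclusion of the last factor of
\eqref{eq:closure} defines a smooth map
\begin{equation}\label{eq:sigma}
\sigma:\overline{X}{}^h\times\overline{X}{}^\ell\to\overline X .
\end{equation}
It takes faces into faces and covers a map
$\hat\sigma:\widehat X^h\times\widehat X^\ell\to\widehat X$. By Proposition
\ref{prop:extend} we have $\sigma^*\omega=\omega_P$. By naturality,
$\hat\sigma^*\hat\omega$ is then the image of $\omega_P$ under the bigraded
homomorphism
\[
I(D^h_P)\otimes I(D_P^\ell)\to H^*(\widehat X^h)\otimes H^*(\widehat X^\ell)
=H^*(\widehat X^h\times\widehat X^\ell),
\]
which is injective by (i).

The map $\nu\hat\sigma$ does not depend on its second variable. This is clear
on $X^h\times X^\ell$ and follows everywhere by continuity. So if $\hat\omega$
comes from $X^*$, then $\hat\sigma^*\hat\omega$ lies in
$H^*(\widehat X^h)\otimes1$, and hence $\omega_P$ lies in $I(D_P^h)\otimes1$.
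\end{proof}

\section{Application to the equal rank case}

\subsection*{Characteristic forms}
The $K$-bundle $G\to D$ has a canonical invariant connection, with curvature
$(Y,Y')\mapsto-[Y,Y']$ on $\fp$. A characteristic class $f\in H^*(BK)$
therefore has a Chern--Weil form $\omega_f\in I(D)$. If $\omega_f\in I_\mu$,
we say that $f$ \emph{descends} to $X^*$ and put $\bar f=[\omega_f]_\mu$.

We say that $D$ has \emph{equal rank} if $\fk$ contains a Cartan subalgebra of
$\fg$. Then $f\mapsto\omega_f$ is onto \cite{borel:thesis}, so that $I(D)$ is
generated by the Chern forms of homogeneous bundles.

\begin{corollary}[Proportionality]\label{cor:prop}
Suppose that $D$ has equal rank. If $f_1,\dots,f_k$ descend to $X^*$ and their
degrees add up to $d$, then
\[
\langle\bar f_1\cdots\bar f_k,[X^*]\rangle=
\frac{\chi(X)}{\chi(\check D)}\,\langle f_1\cdots f_k,[\check D]\rangle .
\]
\end{corollary}

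\begin{proof}
Put $f=f_1\cdots f_k$. The left side is $\int_X\omega_f$ by Lemma
\ref{lem:top}. The curvatures of $D$ and $\check D$ differ only by a sign, so
$\int_X\omega_f$ is a constant multiple of $\langle f,[\check D]\rangle$ for
all $f\in H^d(BK)$. The constant is found by taking the Euler class of $\fp$
and using Harder's Gauss--Bonnet formula \cite{harder}, which says that its
form has integral $\chi(X)$.
\end{proof}

The restriction $\omega_P$ makes sense for a real parabolic subgroup $P$ as
well. Write $\fg^h=\fk^h\oplus\fp^h$ and $\fg^\ell=\fk^\ell\oplus\fp^\ell$ for
the sums of the noncompact simple ideals of its Levi algebra that belong to
$D^h_P$ and $D^\ell_P$. The formula for the curvature shows that
$(\omega_f)_P$ is the Chern--Weil form of the restriction of $f$ to
$\fk^h\oplus\fk^\ell$. We shall apply the following standard fact to these
subalgebras.

\begin{lemma}\label{lem:flat}
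If a representation of $\fk$ extends to $\fg$, then its Chern forms of
positive degree vanish.
\end{lemma}

\begin{proof}
The bundle has a flat invariant connection. The transgression forms that
compare it with the canonical connection are invariant and hence closed.
\end{proof}

\begin{proposition}\label{prop:pont}
The Pontryagin classes of the tangent bundle descend to $X^*$ if and only if
for every parabolic subgroup $P$ the Pontryagin forms of $D^\ell_P$ of
positive degree vanish. This is so if every irreducible factor of every
$D^\ell_P$ has a restricted root system of type $A$.
\end{proposition}

\begin{proof}
Up to trivial summands, the $(\fk^h\oplus\fk^\ell)$-module $\fp$ is
$\fp^h\oplus\fp^\ell\oplus\fn_P$. The last summand is a
$(\fg^h\oplus\fg^\ell)$-module. By Lemma \ref{lem:flat}, the total Pontryagin
form of $D$ therefore restricts to the product of those of $D^h_P$ and
$D_P^\ell$. This proves the first assertion.

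The irreducible spaces of type $A$ belong to $\mathfrak{so}(1,m)$,
$\mathfrak{sl}_k(\RR)$, $\mathfrak{sl}_k(\CC)$, $\mathfrak{sl}_k(\HH)$ and
$\mathfrak e_{6(-26)}$. Each is the hypersurface of determinant one in a
symmetric cone. So the sum of its isotropy representation and a trivial line
extends to the full Lie algebra, and Lemma \ref{lem:flat} applies.
\end{proof}

\subsection*{Real equal rank compactifications}
We say that $(D,\mu)$ is of \emph{real equal rank} if $D^h_P$ has equal rank
for every real parabolic subgroup $P$, including $\Gcal$. By a theorem of
Saper \cite{saper}, $\mu$ is then geometrically rational, apart from some
groups of $\QQ$-rank at most two obtained by restriction of scalars. The
possibilities were listed by Zucker \cite[(A.2)]{zucker:II}. We derive the
part of his list that we need.

\begin{lemma}\label{lem:list}
Let $D$ be irreducible and let $(D,\mu)$ be of real equal rank, with
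$\mu\ne\Delta$. Then $\mu$ is a single root, $\Delta\smallsetminus\mu$
generates a root system of type $A$, and we are in one of these cases:
\begin{enumerate}
\item[(a)] $D$ is Hermitian and is compactified by its closure in $\check D$;
\item[(b)] $D$ belongs to $\mathfrak{sp}(p,q)$ and the link factors belong to
sums of algebras $\mathfrak{sl}_k(\HH)$;
\item[(c)] $D$ belongs to the split form of $G_2$;
\item[(d)] $D$ belongs to $\mathfrak{so}(p,q)$ with $p+q$ odd and $p,q\ge2$,
and $\mu$ is the short simple root.
\end{enumerate}
\end{lemma}

\begin{proof}
In equal rank the Cartan involution is inner, so $-1$ lies in the restricted
Weyl group. A space of type $A_2$ thus never has equal rank, and no root in
$\mu$ lies on a simple edge of the Dynkin diagram. As the real rank $r$ is at
least two, the root system is $G_2$, $B_r$, $C_r$ or $BC_r$. If $r\ge3$, then
$\mu$ consists of the last simple root $\alpha_r$.

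By Cartan's classification \cite[Ch.~X]{helgason}, a space of equal rank with
such a root system is Hermitian or belongs to $\mathfrak{sp}(p,q)$,
$\mathfrak{so}(p,q)$ or split $G_2$. A simple root of multiplicity $m$ whose
double is not a root gives real hyperbolic $(m+1)$-space, so it can lie in
$\mu$ only if $m$ is odd. The short simple root of $\mathfrak{so}(p,q)$ has
multiplicity $|p-q|$, which gives the parity condition in (d). In rank two,
the spaces other than those of $\mathfrak{so}(2,q)$ and $G_2$ have type $C_2$
or $BC_2$ with $\alpha_1$ of multiplicity $2$, $4$ or $6$. For these again
$\mu=\{\alpha_r\}$.

Finally, for a Hermitian space the last simple root of its system $C_r$ or
$BC_r$ defines the closure in $\check D$ \cite{moore}. For
$\mathfrak{so}(2,q)$ this is the long simple root.
\end{proof}

\begin{theorem}\label{thm:equalrank}
Let $X^*$ be a real equal rank Satake compactification of $X$.
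\begin{enumerate}
\item[(i)] The Pontryagin classes and the Euler class of the tangent bundle
descend to $X^*$.
\item[(ii)] If no irreducible factor of $(D,\mu)$ is in case {\rm(d)}, then
all characteristic classes descend to $X^*$. Their lifts form a subalgebra of
$H^*(X^*)$ isomorphic to $H^*(\check D)$.
\end{enumerate}
In both cases the lifts satisfy the proportionality formula of Corollary
\ref{cor:prop}.
\end{theorem}

\begin{proof}
The Euler class descends because it has top degree. The rest of (i) follows
from Proposition \ref{prop:pont} and Lemma \ref{lem:list}.

For (ii) we show that $\omega_P\in I(D^h_P)\otimes1$ for all $\omega\in I(D)$
and all proper \emph{real} parabolic subgroups $P$. In this form the assertion
is compatible with products. So we may assume that $G$ is simple and adjoint,
and that $\mu\ne\Delta$.

In case (a) we use that the link group acts on the fibres of a homogeneous
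bundle at the boundary, as do \cite{gp} and \cite[\S3]{looijenga}. Such a
bundle extends to a $G_\CC$-equivariant bundle on $\check D$. Let
$G^\ell$, $K^h$ and $K^\ell$ be the connected groups with Lie algebras
$\fg^\ell$, $\fk^h$ and $\fk^\ell$. A geodesic ray from $x_0$ in the positive
chamber of the split centre of the Levi subgroup converges in $\check D$ to
the base point $b$ of $D_P^h$. The compact group $K^h\times K^\ell$ fixes the
closure of this ray pointwise, so its representations on the fibres at $x_0$
and at $b$ are isomorphic. As $G^\ell$ fixes $b$, the second one extends to
$K^h\times G^\ell$. It is thus a sum of tensor products of a representation of
$K^h$ and a representation of $G^\ell$. By Lemma \ref{lem:flat} its Chern
character form lies in $I(D^h_P)\otimes1$.

In case (b), the invariant polynomials on $\mathfrak{sp}(k)$ are generated by
the Chern polynomials of the standard representation, and this representation
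extends to $\mathfrak{sl}_k(\HH)$. So $D^\ell_P$ has no nonzero characteristic
forms of positive degree. An invariant polynomial on $\fk^h\oplus\fk^\ell$ is
a sum of products of invariant polynomials on the summands, and the assertion
follows.

In case (c), the algebra $H^*(G_2/\SO(4))$ lives in degrees $0$, $4$ and $8$,
whereas $\dim D_P\le2$.
\end{proof}

\begin{example}[\textbf{Orthogonal groups}]\label{ex:orth}
Let $V$ be a quadratic space over $\QQ$ of signature $(2a,n)$ and let
$\Gcal=\SO(V)$. Then $D=D(V)$ is the space of positive definite $2a$-planes in
$V_\RR$. Let $E$ be the tautological bundle, with a chosen orientation, let
$F$ be its orthogonal complement, and let $e\in I(D)$ be the Euler form of
$E$.

Every proper parabolic subgroup $P$ preserves an isotropic subspace $J\ne0$.
On $D_P$ we then have
\[
E\cong W\oplus E_0,\qquad F\cong W\oplus F_0 ,
\]
where $W$ comes from the representation of the Levi subgroup on $J_\RR$, and
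$E_0,F_0$ are the tautological bundles of $J^\perp/J$. The Pontryagin forms of
$W$ vanish by Lemma \ref{lem:flat}. If $\dim J$ is odd, then $e_P=0$.
Otherwise $e_P=e(W)\,e(E_0)$, and $e(W)^2$ is a Pontryagin form. In either
case
\begin{equation}\label{eq:esquare}
e_P^2=0 .
\end{equation}

Suppose now that $n\ge3$ and that $P$ is the stabilizer of an isotropic plane
$J$. Then $D_P$ is the product of the hyperbolic plane of $\SL(J)$ and
$D(J^\perp/J)$. The form $e(W)$ is, up to sign, half the Gauss--Bonnet form of
the first factor. The form $e(E_0)$ is also nonzero. It equals $1$ if $a=1$,
and otherwise it restricts to the Gauss--Bonnet form of the hyperbolic
subspace that belongs to $\mathfrak{so}(2a-2,1)$. Hence $e\notin I_\mu$
whenever the first factor is part of $D^\ell_P$. This happens in case (d).
\end{example}

\begin{corollary}\label{cor:simple}
Let $\Gcal$ be absolutely almost simple and let $X^*$ be a real equal rank
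Satake compactification. Then all characteristic classes descend to $X^*$,
except when $\Gcal$ is isogenous to the special orthogonal group of a form of
odd dimension and Witt index at least two and $\mu$ is the short simple root.
In that case the Pontryagin classes of $E$ and $F$ descend, but the Euler
class of $E$ does not.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:equalrank} we may assume that we are in case (d). Then
$\Gcal$ is isogenous to some $\SO(V)$, and after a change of sign $V$ has
signature $(2a,n)$ with $n$ odd. If $P$ is the stabilizer of an isotropic flag
with largest member $J$, then $D^h_P=D(J^\perp/J)$. So there are no link
factors if the Witt index is at most one. The remaining assertions follow from
Example \ref{ex:orth}.
\end{proof}

\section{Chern classes without any lift}

Corollary \ref{cor:simple} rules out lifts that are compatible with
$\widehat X$. To rule out all lifts, we construct a cycle in $X$ itself that
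detects the Euler class and bounds in $X^*$. We keep the notation of Example
\ref{ex:orth}.

\begin{theorem}\label{thm:nolift}
Let $V$ have signature $(2a,n)$ and Witt index at least two. Assume one of the
following:
\begin{enumerate}
\item[(i)] $a\ge2$, $n\ge5$ and $X^*$ is any minimal Satake compactification;
\item[(ii)] $a=1$, $n\ge3$ and $X^*$ is defined by the short simple root.
\end{enumerate}
Then the Euler class of $E$ is not in the image of
$H^{2a}(X^*)\to H^{2a}(X)$. Consequently some Chern class of a homogeneous
bundle has no lift to $X^*$. If $a=2$, this is so for
$c_2(\wedge^2_+E\otimes\CC)$.
\end{theorem}

All these spaces have equal rank, and for odd $n$ the theorem includes the
real equal rank compactification of case (d).

\subsection*{Two cycles}
Our cycle is a product. Its first factor is a modular curve in the boundary,
capped off at its cusps. Caps of this kind also occur in the work of Funke and
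Millson \cite{fm}.

Let $V_1$ have signature $(2,3)$ and contain an isotropic plane $J$. Let $X_1$
be a neat arithmetic quotient of $D(V_1)$, with Euler form $e_1$. The
construction \eqref{eq:sigma}, applied to the stabilizer of $J$, gives a
modular curve $S$ for $\SL(J)$ together with maps
$\sigma:\overline S\to\overline X_1$ and
$\hat\sigma:\widehat S\to\widehat X_1$. Here $\widehat S$ is the closed
surface obtained by adding the cusps to $S$.

\begin{lemma}\label{lem:z}
There is a class $z\in H_2(X_1)$ whose image in $H_2(\widehat X_1)$ is
$\hat\sigma_*[\widehat S]$. It satisfies $\langle e_1,z\rangle\ne0$.
\end{lemma}

\begin{proof}
A boundary circle of $\overline S$ belongs to a line $l\subset J$, and is an
orbit of the unipotent subgroup of $\SL(J_\RR)$ that fixes $l$. Let $Q$ be the
stabilizer of $l$ in $\SO(V_1)$. That unipotent subgroup acts trivially on $l$
and on $l^\perp/l$, so it lies in $N_Q\cong(l^\perp/l)_\RR$.

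Let $Y_Q$ be the quotient of the closure of $e(Q)$ by its stabilizer in the
arithmetic group. By \eqref{eq:closure} it is a bundle of $3$-tori over a
compact connected surface $B_Q$. This surface has nonempty boundary, because
$l^\perp/l$ is isotropic. The image of our circle lies in one fibre of
$Y_Q\to B_Q$. The monodromy acts on the first homology of the fibre as a
lattice in $\SO(1,2)$ acts on $\RR^3$, and so has no coinvariants. Hence the
circle bounds a real $2$-chain $c$ in $Y_Q$.

Subtracting these chains from a fundamental chain of $\overline S$ gives a
class $z\in H_2(\overline X_1)=H_2(X_1)$. The map $Y_Q\to\widehat X_1$ factors
through $B_Q$. There $c$ becomes a cycle relative to a point, and it bounds
because $H_2(B_Q)=0$. So $z$ maps to $\hat\sigma_*[\widehat S]$. By
naturality, Lemma \ref{lem:top} and Example \ref{ex:orth},
\[
\langle e_1,z\rangle=\langle\hat\sigma^*\hat e_1,[\widehat S]\rangle
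=\int_Se(W)\ne0.\qedhere
\]
\end{proof}

The second factor is provided by the following lemma.

\begin{lemma}\label{lem:C}
Let $V'$ have signature $(2c,m)$ with $c\ge1$ and $m\ge2$, and assume that it
is not the sum of two hyperbolic planes. Then the Euler form $e'$ has a
nonzero class on every neat arithmetic quotient $X'$ of $D(V')$.
\end{lemma}

\begin{proof}
The form $e'^m$ has top degree, and we first check on the compact dual that it
is nonzero. This dual is the Grassmannian of oriented $2c$-planes $E'$ in
$\RR^{2c+m}$. The projections of $m$ independent vectors define a section of
$E'^{\oplus m}$. It has two zeros, both transverse, given by the two
orientations of the orthogonal complement of these vectors. As $E'$ has even
rank, all bases of $E'^\perp$ induce the same orientation on the tangent space
$E'\otimes E'^\perp$. So the two zeros have the same sign, and $e'^m\ne0$.

Next, $e'^{m-1}$ pulls back to zero on all boundary faces of
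$\overline X{}'$. For $m\ge3$ this follows from \eqref{eq:esquare} and
Proposition \ref{prop:extend}. For $m=2$, an isotropic subspace $J'\ne0$ is
either a line, or a plane for which $J'^\perp/J'$ is positive definite and, by
our assumption, nonzero. In the second case the bundle $E_0$ of Example
\ref{ex:orth} has positive rank and zero curvature. So $e'_P=0$ in both cases.

If $e'$ were exact on $X'$, it would be exact on $\overline X{}'$. Stokes'
theorem would then give $\int_{X'}e'^m=0$, a contradiction.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:nolift}}
Write $V$ as the orthogonal sum of two hyperbolic planes and a space $V_0$.
Let $V_1$ be the span of these planes and a negative vector $v\in V_0$, and
put $V'=V_1^\perp$. Then $V_1$ is as in Lemma \ref{lem:z}, and $V'$ has
signature $(2a-2,n-3)$. If $(a,n)=(2,5)$, then $V_0$ is indefinite of
dimension five and hence represents every rational number. In that case we
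choose $v$ so that the discriminant of $V'$ is not a square.

Choose arithmetic subgroups of $\SO(V_1)$ and $\SO(V')$ that lie in $\G$ and
in the identity components, with quotients $X_1$ and $X'$. In case (i), Lemma
\ref{lem:C} gives a class $C\in H_{2a-2}(X')$ with
$\langle e',C\rangle\ne0$. In case (ii), $X'$ is a point and we let $C$ be its
class. The direct sum of positive subspaces defines a map
$\phi:X_1\times X'\to X$ with $\phi^*E=E_1\oplus E'$. The class
$\zeta=\phi_*(z\times C)$ therefore satisfies
\begin{equation}\label{eq:pairing}
\langle e,\zeta\rangle=\pm\langle e_1,z\rangle\langle e',C\rangle\ne0 .
\end{equation}
It remains to show that $\zeta$ maps to zero in $H_{2a}(X^*)$.

A proper parabolic subgroup $R$ of $\SO(V_1)$ is the stabilizer of an
isotropic flag in $V_1$. The stabilizer $\tilde R$ of the same flag in
$\SO(V)$ has the same split centre and the same simple roots, and
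$N_R\subseteq N_{\tilde R}$. In the coordinates \eqref{eq:horo}, the map
$D(V_1)\times D(V')\to D$ is thus the identity on $A_R$ times the inclusions
$N_R\subseteq N_{\tilde R}$ and $D_R\times D(V')\subseteq D_{\tilde R}$. So
$\phi$ extends continuously to $\overline X_1\times X'\to\overline X$ and
induces a map $\hat\phi:\widehat X_1\times X'\to\widehat X$. By Lemma
\ref{lem:z}, the image of $\zeta$ in $H_{2a}(X^*)$ is
$g_*([\widehat S]\times C)$, where
\[
g=\nu\circ\hat\phi\circ(\hat\sigma\times1):\widehat S\times X'\to X^* .
\]

Let $P$ be the stabilizer in $\SO(V)$ of the plane $J\subset V_1$. On
$S\times X'$ the map $g$ is induced by the projection $D_P\to D^h_P$. Here $S$
comes from the factor of $D_P$ that belongs to $\SL(J)$, and $X'$ from the
factor $D(J^\perp/J)$. In case (i) both factors are irreducible, and since
$\mu$ is a single root at least one of them is part of $D^\ell_P$. In case
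(ii) the first factor is. By continuity, $g$ therefore factors through the
projection to $X'$ or, in case (i) only, through the projection to
$\widehat S$. The first projection annihilates $[\widehat S]\times C$, and so
does the second when $a\ge2$.

Together with \eqref{eq:pairing}, this shows that the Euler class does not
extend to $X^*$. It is a polynomial in Chern classes of homogeneous bundles,
so one of these does not extend either. If $a=2$, then
\[
-c_2(\wedge^2_+E\otimes\CC)=p_1(\wedge^2_+E)=p_1(E)+2e .
\]
The class $\phi^*p_1(E)=p_1(E_1)\times1+1\times p_1(E')$ vanishes on
$z\times C$, so $c_2(\wedge^2_+E\otimes\CC)$ is nonzero on $\zeta$. \qed

\begin{remark}
For $a=2$ the bundle $\wedge^2_+E$ defines the quaternionic K\"ahler structure
of $D$, and its first Pontryagin form is a nonzero multiple of the fundamental
$4$-form. The theorem applies for instance to the neat subgroups of finite
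index in the orthogonal group of the even unimodular lattice of signature
$(4,20)$ that lie in $G$.
\end{remark}

\begin{cremarks}
For a Baily--Borel compactification, Theorem \ref{thm:equalrank} gives real
lifts of all characteristic classes, including the Euler classes that are also
asked about in \cite[\S1.6]{gp}. These lifts are in general not those of
Goresky and Pardon. Indeed, Looijenga \cite{looijenga} has shown that on the
Satake compactification of $\mathcal A_g$ their lift of the Chern character of
the Hodge bundle has nonzero imaginary part in degree $4r+2$, for $r\ge1$ and
$g$ large.

Two points are left open. We do not know whether the lifts $\bar f$ of rational
classes are rational. And Theorem \ref{thm:nolift} covers all the exceptional
groups of Corollary \ref{cor:simple} apart from those of signature $(2a,3)$
with $a\ge2$. For these we have shown that the Euler class has no lift
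compatible with $\widehat X$, but we have not excluded other lifts.
\end{cremarks}

\end{document}
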